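\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ubar}{\overline U}
\newcommand{\Ulow}{\underline U}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Optimal Rates for Strategic Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A receiver delegates his replies to an algorithm that sees only past messages and payoffs and must combine single-threshold classifiers. Cho and Libgober showed that such an algorithm can learn the rational reply if the sender commits to a finitely supported strategy and best replies are strict. We construct one algorithm that approaches rationality without these assumptions, and we determine the optimal speed. With messages in $\R^n$ and Lipschitz payoffs, play over $T$ periods is within order $T^{-1/2}$ ($n=1$), $\sqrt{\log T/T}$ ($n=2$) or $T^{-1/n}$ ($n\ge3$) of a rational outcome, whatever the sender does. No algorithm does better in any dimension. The same algorithm learns the rational reply to every stationary strategy, and does so exponentially fast in the case of Cho and Libgober.
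\end{abstract}

\maketitle

\section{Introduction}

When buyers, insurers or employers hand their decisions to an algorithm, the other side of the market chooses the data on which it is trained. A seller can post prices meant to mislead it, and can move to new prices once the old ones are understood. Predictions based on rational behavior are then useful only if the algorithm approaches rationality at a speed that the seller cannot control. This paper determines the best such speed.

We work in the framework of Cho and Libgober \cite{CL}. In each period an informed sender chooses a payoff-relevant message in $\R^n$, and an algorithm replies on behalf of a receiver. The algorithm knows neither the prior nor the payoff functions. It sees past messages and the receiver's ex-post payoffs, and its decision rule must be a weighted vote of single-threshold classifiers. The main result of \cite{CL} (their Propositions 5.3 and 5.10) is that a version of Adaptive Boosting learns the rational reply, exponentially fast, so that the rational outcome is an equilibrium.

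That result has three restrictions. First, the sender commits to one stationary strategy. Second, the strategy has finite support, and the rate deteriorates as the support grows. (Their Proposition 5.13 admits continuous bounded densities, for approximate replies and without a rate.) Third, best replies must be strict. The last condition is demanding, since a sender often does best by leaving the receiver exactly indifferent.

Our main result, Proposition \ref{main}, removes all three. Define
\begin{equation}\label{rate}
\epsilon_n(T)=\begin{cases}T^{-1/2}&n=1,\\ \sqrt{\log(eT)/T}&n=2,\\ T^{-1/n}&n\ge3.\end{cases}
\end{equation}
If payoffs are Lipschitz in the message, our algorithm keeps the empirical distribution of play within $O(\epsilon_n(T))$ of a rational outcome along \emph{every} sequence of states and messages. This bounds the payoff of a sender who knows the algorithm and may condition on the whole history. The algorithm needs to know neither the horizon, nor the number of states, nor the Lipschitz constant. It also learns the rational reply to every stationary strategy, for arbitrary bounded measurable payoffs, and it keeps the exponential rate under the assumptions of \cite{CL}. Proposition \ref{lower} shows that \eqref{rate} is optimal in every dimension, including the logarithm at $n=2$.

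The natural approach would be to divide the message space into cells and learn within each cell. This gives only $T^{-1/(n+2)}$. Our algorithm instead writes a fictitious history in which the receiver best responds to a belief in every period, and it keeps the true history close to the fictitious one at all scales at once. The main obstacle is that states are hidden. The observations lie on finitely many Lipschitz graphs, one for each state, but the algorithm cannot tell which graph produced which observation. We show that it need not do so. It can sort the observations, as they arrive, into boundedly many Lipschitz graphs of its own making, and these serve as well as the true ones.

Ties do have two consequences, and we show that neither can be avoided. With ties, the rate of learning need not be exponential. The sender may also have no exact best response, although approximate equilibria emulate the rational outcome under a mild regularity condition. One question is left open. For $n=2$ and a sender who is restricted to stationary strategies, our upper and lower bounds on her \emph{payoff} gain differ by a factor $\sqrt{\log T}$.

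\section{Literature}

The model, the restriction to ensembles and our examples come from \cite{CL}, which builds on Rubinstein's \cite{Rub} demonstration that a buyer who uses one threshold can be exploited. With exogenous i.i.d.\ data, it is classical that the Bayes rule can be learned for every distribution \cite{Stone}, also by boosting \cite{BT}. That part of our result is therefore not new in isolation. What is new is that it holds together with an optimal guarantee against manipulation.

The closest results concern strategic play against learning algorithms. Deng, Schneider and Sivan \cite{DSS} show that a learner without swap regret holds an opponent to her commitment value. Lin and Chen \cite{LC} extend this to principal-agent problems, including persuasion, and bound the principal's gain by the agent's average contextual swap regret. With a finite signal set $S$, this is of order $\sqrt{|S|/T}$. Arunachaleswaran et al.\ \cite{ACM} obtain a gain of order $\sqrt{d/T}$ in $d$-dimensional polytope games, and Anagnostides et al.\ \cite{AFF} give a simpler algorithm with a guarantee of the same kind. These bounds require finitely many signals or finite-dimensional strategy sets. A grid of mesh $h$ turns them into a bound of order $h+\sqrt{h^{-n}/T}$ in our setting, which is at best $T^{-1/(n+2)}$. To our knowledge, no better rate has been established for this problem.

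The exponent $1/n$ is familiar from online learning against Lipschitz policies, where it is known to be the minimax exponent for $n\ge2$, up to logarithmic factors \cite{HM,RST,CGGG}. Our problem differs in its benchmark. A rational receiver may use any measurable rule, and the sender's payoff depends on a state that is never observed. Low regret against Lipschitz policies does not by itself bound that payoff. We use a transport distance to the set of rational outcomes, in the spirit of the distance from calibration of \cite{BGHN,QZ} and the profile swap distance of \cite{ACM}.

Our construction borrows several tools. The basic recursion is the response-based form \cite{BS} of Blackwell approachability \cite{Bl}, which \cite{AFF} applied to manipulation. We run it in a Hilbert space, as in Vovk's defensive forecasting \cite{Vovk}. The smoothed Fourier features come from Bobkov and Ledoux's proof \cite{BL} of the matching theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, and that theorem supplies our sharp lower bound. The sorting rule is Schmerl's on-line partition of an order into antichains; see \cite{Bosek}. Our random head start is a variant of online-to-batch conversion \cite{CCG}.

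\section{Stage Games}

\subsection{Actions and Parameters}

A state $\theta$ is drawn from a prior $\pi$ whose support $\Theta$ has $m<\infty$ elements. The sender observes it and chooses a message $p$ in a compact set $\cP\subseteq[0,1]^n$. The receiver observes $p$ and chooses an action $a\in A=\{1,\dots,k\}$, where $k\ge2$. The sender's payoff $u(\theta,p,a)$ and the receiver's payoff $v(\theta,p,a)$ are Borel functions with values in $[0,1]$. A strategy of the sender is a map $\sigma:\Theta\to\Delta(\cP)$.

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for Euclidean and Hilbert norms, and $[x]$ for the point mass at $x$. A payoff function is \emph{$L$-Lipschitz} if it is so in $p$ for every $\theta$ and $a$. We take $L$ to be a positive integer. Constants $C$ may change from line to line.

\subsection{Payoffs and the Rational Benchmark}

Given $\sigma$, let $\bar v(p,a)=\E[v(\theta,p,a)\mid p]$, and let $Y^R(\sigma,p)=\arg\max_a\bar v(p,a)$ be the set of rational replies. Let $\Ubar(\sigma)$ and $\Ulow(\sigma)$ be the sender's expected payoffs when the receiver chooses from this set, breaking ties for her and against her respectively. Her commitment value is $V^R=\sup_\sigma\Ubar(\sigma)$.

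If the sender's behavior changes over time, the date acts as a further signal. We therefore also need a benchmark in which the action may be correlated with the state. An \emph{outcome} is a distribution $\mu$ on $\Theta\times\cP\times A$. Its \emph{regret} is
\[
R(\mu)=\sup_{\psi:\cP\times A\to A}\int\big[v(\theta,p,\psi(p,a))-v(\theta,p,a)\big]\,d\mu ,
\]
where $\psi$ is Borel. We call $\mu$ \emph{rational} if $R(\mu)=0$, so that the action is a best reply to the posterior given $(p,a)$. Following \cite{LC}, we allow some slack and define
\[
V(\eta)=\sup\Big\{\int u\,d\mu:\ \mu\text{ has state marginal }\pi,\ R(\mu)\le\eta\Big\},\qquad V=V(0).
\]
Thus $V\ge V^R$ is the commitment value of a sender who may add a costless recommendation to her message. The game is \emph{regular} if $\sup_\sigma\Ulow(\sigma)=V$. In that case neither recommendations nor tie-breaking affect the value.

\begin{lemma}\label{reg}
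Let $u$ and $v$ be continuous. Then $V(\eta)\to V$ as $\eta\to0$. Suppose also that $\cP$ has no isolated points, and that any action which is optimal at a pair (message, belief) is uniquely optimal at pairs arbitrarily close to it. Then the game is regular.
\end{lemma}

\begin{proof} See Appendix \ref{app:rest}. \end{proof}

\begin{definition}
The \emph{distance from rationality} of an outcome $\mu$ is
\[
D(\mu)=\inf\big\{\E|p-p'|+\Prob(a\ne a')+R(\mu')\big\}.
\]
The infimum is over random vectors $(\theta,p,a,p',a')$ with $(\theta,p,a)\sim\mu$, and $\mu'$ is the law of $(\theta,p',a')$.
\end{definition}

In words, $D(\mu)$ is small if, without changing the states, one can obtain an almost rational outcome by moving the messages slightly and changing a few actions.

\subsection{Examples of Stage Games}\label{sec:ex}

We use three examples from \cite{CL}. Rescaling them to the unit cube and the unit interval affects only constants.

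\emph{Insurance.} A principal with wealth $I$ suffers a loss $x_0$ with probability $\theta$. She proposes coverage $x$ at premium $q$, so $n=2$. The insurer earns $q-\theta x$ if he accepts and $0$ otherwise. The principal's utility of wealth $f$ is increasing, concave and Lipschitz.

\emph{Labor market signaling.} A worker with productivity $\theta\in\{\theta_0,\theta_1\}$, where $0\le\theta_0<\theta_1$, chooses education $p$ in an interval. The firm chooses a wage $a$ from a finite subset of $[\theta_0,\theta_1]$. Payoffs are $u=a-p/(\theta+1)$ and $v=-(\theta-a)^2$.

\emph{Monopoly market.} Quality is $\theta\in\{0,1\}$. Trade at price $p$ gives the buyer $v_\theta-p$ and the seller $p-c_\theta$, where $c_0<v_0<v_1<c_1$. No trade gives both $0$. Prices lie in an interval with $[v_0,v_1]$ in its interior. This is the market of \cite{Rub} when all buyers use the algorithm and $c_1$ is the average cost of serving them.

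\section{Algorithm Game}

\subsection{Choices of Algorithms}

A \emph{classifier} is a map from messages to actions. It is a \emph{single-threshold classifier} if it is constant on a closed half space and on its complement. An \emph{ensemble} is a classifier of the form
\[
p\mapsto\arg\max_a\sum_{i=1}^K\lambda_i\one[h_i(p)=a],
\]
where the $h_i$ are single-threshold classifiers, $\lambda_i\ge0$, and ties go to the least action.

After period $t$, the algorithm observes
\[
z_t=(p_t,w_t)\in Z=[0,1]^n\times[0,1]^A,\qquad w_t=v(\theta_t,p_t,\cdot).
\]
In each period an \emph{algorithm} uses past observations and its own earlier random draws to select a lottery over classifiers. It privately draws one classifier and applies it to $p_t$. We write $r_t(a\mid p)$ for the probability that this lottery assigns action $a$ to message $p$. An \emph{ensemble algorithm} uses only ensembles. An algorithm is \emph{detail-free} if its definition depends only on $n$ and $k$.

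Randomization is needed for any guarantee that holds along every sequence. Otherwise, with one message and a receiver who wants to match the state, there is a sequence of states on which every action is wrong.

\subsection{Timing and Objectives}

States are drawn i.i.d.\ from $\pi$. A \emph{committed} sender uses one strategy $\sigma$ in all periods, as in \cite{CL}. A \emph{history-dependent} sender may condition $p_t$ on $\theta_t$, on the whole past and on the algorithm's current lottery, but not on the classifier drawn from it. The \emph{empirical outcome} and the sender's average payoff are
\[
\mu_T=\frac1T\sum_{t\le T}\sum_a r_t(a\mid p_t)\,[\theta_t,p_t,a],\qquad
U_T=\frac1T\sum_{t\le T}\E\,u(\theta_t,p_t,a_t)=\E\int u\,d\mu_T .
\]
In the \emph{algorithm game}, the sender chooses $\sigma$, the receiver chooses an algorithm, and each player receives the limit inferior of his or her average expected payoff.

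\begin{definition}
An algorithm is \emph{PAC} (probably approximately correct) if, against every committed $\sigma$, we have $\Prob\big(a_t\notin Y^R(\sigma,p_t)\big)\to0$.
\end{definition}

This is the definition in \cite{CL} when best replies are strict. By Markov's inequality, a PAC algorithm is also fully rational in their sense: the payoff of its current classifier converges in probability to the Bayes payoff.

\section{Main Results}

We state the guarantees first, then their optimality, and then their consequences for equilibrium.

\begin{proposition}\label{main}
There is a detail-free ensemble algorithm $\tau^*$ with the following properties in every stage game.
\begin{enumerate}
\item[(a)] If $v$ is $L$-Lipschitz, there is $C=C(n,k,m,L)$ such that, for every $T$ and along every sequence of states, messages and random draws,
\[
D(\mu_T)\le C\epsilon_n(T).
\]
If $u$ is also $L$-Lipschitz, then every history-dependent sender obtains
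\[
U_T\le V\big(C\epsilon_n(T)\big)+LC\epsilon_n(T).
\]
\item[(b)] $\tau^*$ is PAC.
\item[(c)] If a committed $\sigma$ has finite support and the rational reply is unique at each message in the support, there are $c,C>0$ such that for all $T$,
\[
\Prob\big(a_t\in Y^R(\sigma,p_t)\text{ for all }t\ge T\big)\ge1-Ce^{-cT}.
\]
\end{enumerate}
\end{proposition}

The lower bounds hold in the simplest game, and even for algorithms that are told much more than $\tau^*$.

\begin{proposition}\label{lower}
Let $\cP=[0,1]^n$, $\Theta=A=\{-1,1\}$ and $v=(1+a\theta)/2$, and let $\pi$ be uniform. There is $c_n>0$ such that the following hold for every $T$ and every algorithm. The algorithm may use any classifiers, know $T$, $\pi$ and $v$, and observe past states, but it may not depend on $u$.
\begin{enumerate}
\item[(a)] If the sender commits to uniform messages, independent of the state, then $\E D(\mu_T)\ge c_n\epsilon_n(T)$.
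\item[(b)] There are a $1$-Lipschitz $u$, for which the game is regular and $V(\eta)\le V+\eta$ for all $\eta$, and a sender who conditions only on the date and the current state, such that $U_T\ge V+c_n\epsilon_n(T)$.
\item[(c)] Statement \textup{(b)} holds with a committed sender if $\epsilon_n(T)$ is replaced by $T^{-1/\max(n,2)}$.
\end{enumerate}
\end{proposition}

\begin{proof} See Appendix \ref{app:lower}. \end{proof}

So $\epsilon_n(T)$ is the optimal order of the distance from rationality. In games with $V(\eta)\le V+O(\eta)$, it is also the optimal worst-case order of the sender's gain from manipulation.

\begin{proposition}\label{eq}
\begin{enumerate}
\item[(a)] In the algorithm game, $\tau^*$ is a best response to every $\sigma$, and the sender gains at most $V^R-\Ulow(\sigma)$ by deviating from $(\sigma,\tau^*)$. In particular, if $\Ulow(\sigma^R)=V^R$, then $(\sigma^R,\tau^*)$ is a Nash equilibrium that emulates the rational outcome.
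\item[(b)] Let $u,v$ be continuous and let the game be regular. Then the supremum of $U_T$ over history-dependent senders converges to $V^R$. For every $\eta>0$ there is a $\sigma$ such that $(\sigma,\tau^*)$ is an $\eta$-equilibrium for all sufficiently long horizons and all sufficiently high discount factors, even when history-dependent deviations are allowed.
\end{enumerate}
\end{proposition}

If best replies are always strict, then $\Ulow=\Ubar$. Hence Propositions \ref{main}(b,c) and \ref{eq}(a) contain the conclusions of Propositions 5.3 and 5.10 of \cite{CL}, with $\tau^*$ in place of their boosting algorithm.

\subsection{Specifying the Algorithm}

Write $\rho(T)=T\epsilon_n(T)$. This function is concave on $[1,\infty)$, $\rho(T)/\sqrt T$ is nondecreasing, and $\rho(2T)\le2\rho(T)$. We write $\nu f$ for $\int f\,d\nu$, and $e_i$ for the unit vector with index $i$.

\subsubsection{The Tracker}

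The core of $\tau^*$ is a deterministic procedure, the \emph{tracker}, which reads a sequence $z_1,z_2,\dots$ in $Z$. It starts from a dummy observation $z_0=(0,0)$.

The tracker first sorts its observations. For each integer $\ell\ge1$ and each action $a$, define a strict partial order on $Z$ by
\[
(p,w)\prec_{\ell,a}(p',w')\iff w'(a)-w(a)>\ell\,|p-p'|.
\]
The \emph{color} $c_\ell(s)\in\mathbb N^{2k}$ of $z_s$ lists two numbers for each $a$. They are the sizes of the longest $\prec_{\ell,a}$-chains in $\{z_0,\dots,z_s\}$ that have $z_s$ as their largest element and as their smallest element. Colors are never revised.

\begin{lemma}\label{color}
If $c_\ell(s)=c_\ell(s')$, then $|w_s-w_{s'}|\le\ell|p_s-p_{s'}|$. If the observations come from a game with $L$-Lipschitz $v$, then $c_L$ takes at most $(m+1)^{2k}$ values.
\end{lemma}

\begin{proof}
Let $s<s'$. If $z_s\prec_{\ell,a}z_{s'}$, then $z_{s'}$ extends the longest chain that was recorded as ending at $z_s$, so the colors differ. The reverse comparison is symmetric. Thus observations of equal color are incomparable for every $a$, which is the first claim. For $\ell=L$, two observations from the same state are incomparable. A chain therefore has at most $m+1$ elements, counting $z_0$.
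\end{proof}

Next we represent messages in a Hilbert space. Let $H_0$ be the space of square-summable complex sequences indexed by $\xi\in\mathbb Z^n$, with the real inner product $\operatorname{Re}\sum_\xi\bar x_\xi y_\xi$. Put $h_t=t^{-1/n}$ and
\[
\kappa_t(p)=\Big((1+\|\xi\|^2)^{-1/2}\,e^{-h_t^2\|\xi\|^2/2}\,e^{i\xi\cdot p}\Big)_{\xi\in\mathbb Z^n}.
\]
The number $K_t=\|\kappa_t(p)\|^2$ does not depend on $p$.

\begin{lemma}\label{fourier}
We have $\sum_{t\le T}K_t\le C\rho(T)^2$ and $\sum_{t\le T}h_t\le C\rho(T)$. If a function $f$ on a subset of $[0,1]^n$ is $B$-Lipschitz and $|f|\le B$, then there is $f^\sharp\in H_0$ with $\|f^\sharp\|\le2B$ and
\[
|\langle f^\sharp,\kappa_t(p)\rangle-f(p)|\le\sqrt n\,Bh_t
\]
for all $t$ and all $p$ in that subset.
\end{lemma}

\begin{proof} See Appendix \ref{app:alg}. \end{proof}

Let $g_s=\big(w_s,\ e_{c_1(s)},\ \tfrac12e_{c_2(s)},\ \tfrac13e_{c_3(s)},\dots\big)$, whose entries lie in mutually orthogonal blocks. Then $\|g_s\|^2\le k+2$. For a message $p$, a past index $s<t$ and an action $a$, define
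\[
\Phi_t(p,s,a)=\big(\,|p-p_s|,\ \ e_a\otimes g_s\otimes\kappa_t(p_s)\,\big).
\]
These vectors lie in a common real Hilbert space. The tracker maintains a vector $S_t$ in that space, with $S_0=0$. Step $t$ has three parts.

\begin{enumerate}
\item[1.] For each $p$, form the matrix $M_p(s,a)=\langle S_{t-1},\Phi_t(p,s,a)\rangle$, with rows $s=0,\dots,t-1$. Output the mixed action $q_t(\cdot\mid p)$ that minimizes
\[
\max_s\sum_aq(a)M_p(s,a)+\|q\|^2\qquad\text{over }q\in\Delta(A).
\]
The minimizer is unique by strict convexity, and so it is continuous in $p$.
\item[2.] Read $z_t$. Let $\beta_t$ be the optimal strategy of least norm for the maximizing row player in the zero-sum game $M_{p_t}$. Let $b_t$ be the least maximizer of $\sum_s\beta_t(s)w_s(\cdot)$. Let $s_t$ be the least minimizer of $|z_t-z_s|$ over $s<t$.
\item[3.] Set $S_t=S_{t-1}+G_t$, where
\[
G_t=\sum_aq_t(a\mid p_t)\,\Phi_t(p_t,s_t,a)-\sum_s\beta_t(s)\,\Phi_t(p_t,s,b_t).
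\]
\end{enumerate}

Step $t$ produces two probability measures on $Z\times A$:
\[
\alpha_t=\sum_aq_t(a\mid p_t)\,[p_t,w_t,a],\qquad\nu_t=\sum_s\beta_t(s)\,[p_t,w_s,b_t].
\]
The first describes what happened. The second is fictitious: at the same message, the receiver holds the belief $\beta_t$ over past payoff vectors and best responds to it. The first coordinate of $\Phi_t$ discourages beliefs that rely on distant messages.

\begin{lemma}\label{track}
Let $J\subseteq\{1,\dots,T\}$ be an interval of steps.
\begin{enumerate}
\item[(i)] Let the observations come from a game with $L$-Lipschitz $v$, and let $f:Z\times A\to[-1,1]$ be $1$-Lipschitz in $z$. Then $\big|\sum_{t\in J}(\alpha_t-\nu_t)f\big|\le C\rho(T)$, where $C=C(n,k,m,L)$.
\item[(ii)] Let the observations be arbitrary, and let $f(p,w,a')=\one[a'=a]\,\phi(p)\,w(b)$ for actions $a,b$ and a Lipschitz function $\phi$. Then $\big|\sum_{t\in J}(\alpha_t-\nu_t)f\big|\le CT^{1-1/(n+k)}$, where $C=C(n,k,\phi)$.
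\end{enumerate}
\end{lemma}

\begin{proof} See Appendix \ref{app:alg}. \end{proof}

\subsubsection{Head Starts and Shortcuts}

The tracker controls time averages. Two additions give the period-by-period guarantees in Proposition \ref{main}(b) and (c).

Divide time into epochs $\{2^j,\dots,2^{j+1}-1\}$, $j\ge0$. At the start of epoch $j$, draw $N_j$ uniformly from $\{0,\dots,2^j-1\}$, independently of the past. Start a new tracker and feed it $z_1,\dots,z_{N_j}$. Then feed it every observation of the epoch as it arrives. In period $t$ this tracker is at step $N_j+t-2^j+1<2^{j+1}$. We denote its output and its two measures at that step by $q_t^*$, $\alpha_t^*$ and $\nu_t^*$.

The algorithm also keeps a \emph{ledger} $\Lambda_t$, a finitely supported measure on $Z\times A$ of mass $t$, with $\Lambda_0=0$. Its \emph{balances} are
\[
B_t(p,a,b)=\int\one[p'=p,\ a'=a]\,\big(w(a)-w(b)\big)\,d\Lambda_t(p',w,a').
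\]
For a message $p$ that has occurred before period $t$, let $y_t(p)$ be the least maximizer of $\sum_{s<t:\,p_s=p}w_s(\cdot)$. Define a finite set $F_t$ of messages as follows, and call $t$ a \emph{shortcut period} if $p_t\in F_t$.
\begin{itemize}
\item If all earlier periods of the current epoch were shortcut periods, or if there are none, then $F_t$ is the set of past messages $p$ with $B_{t-1}(p,y_t(p),b)\ge1$ for all $b\ne y_t(p)$.
\item Otherwise $F_t=\emptyset$.
\end{itemize}
The algorithm aims to play $y_t(p)$ on $F_t$ and $q_t^*(\cdot\mid p)$ elsewhere. It adds $[p_t,w_t,y_t(p_t)]$ to the ledger in a shortcut period, and adds $\nu_t^*$ in any other period.

Adding $\nu_t^*$ lowers no balance. A shortcut lowers a balance by at most $1$, and only if that balance is at least $1$. Therefore
\begin{equation}\label{balance}
B_t(p,a,b)\ge0\qquad\text{for all }t,p,a,b.
\end{equation}

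\subsubsection{From Mixed Actions to Ensembles}

It remains to implement this plan with single thresholds.

\begin{lemma}\label{ens}
Let $q:[0,1]^n\to\Delta(A)$ be continuous, let $F\subset[0,1]^n$ be finite, let $y:F\to A$, and let $t\ge1$. There is a random ensemble that surely equals $y$ on $F$, and whose law at each $p\notin F$ is within $1/t$ of $q(\cdot\mid p)$ in total variation.
\end{lemma}

\begin{proof} See Appendix \ref{app:alg}. \end{proof}

In period $t$, the algorithm $\tau^*$ draws the ensemble given by Lemma \ref{ens} for $(q_t^*,F_t,y_t)$. This completes its definition, which involves only $n$ and $k$.

\subsection{From the Ledger to Rationality (Proposition \ref{main})}

Let $\hat\mu_T$ be the image of $\mu_T$ under $(\theta,p,a)\mapsto(p,v(\theta,p,\cdot),a)$. Shortcut periods contribute equally to $T\hat\mu_T$ and to $\Lambda_T$. Any other period contributes $\alpha_t^*-\nu_t^*$ to their difference, up to a signed measure of total mass at most $2/t$ in absolute value. Within each epoch, these other periods form an interval of steps of one tracker. We apply Lemma \ref{track} in each epoch and sum the bounds, which grow geometrically. This gives
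\begin{equation}\label{ledger}
\big|(T\hat\mu_T-\Lambda_T)f\big|\le
\begin{cases}C\rho(T)&\text{in the setting of Lemma \ref{track}(i)},\\ CT^{1-1/(n+k)}&\text{in the setting of Lemma \ref{track}(ii)}.\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}(a)]
Give $Z\times A$ the metric $\max\{|z-z'|,\one[a\ne a']\}$, which is at most $1$. By \eqref{ledger} and Kantorovich--Rubinstein duality, there is a coupling of $(p,w,a)\sim\hat\mu_T$ and $(p',w',a')\sim\Lambda_T/T$ whose expected distance is at most $C\epsilon_n(T)$. Draw $\theta$ from its conditional law under $\mu_T$ given $(p,w,a)$. Then $(\theta,p,a)\sim\mu_T$ and $w=v(\theta,p,\cdot)$. The ledger uses only messages that were sent, so $p'\in\cP$. Let $\mu'$ be the law of $(\theta,p',a')$.

For every $\psi$, \eqref{balance} gives $\E[w'(\psi(p',a'))-w'(a')]\le0$. Moreover
\[
|v(\theta,p',\cdot)-w'|\le L|p-p'|+|w-w'|.
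\]
Hence $R(\mu')\le2(L+1)C\epsilon_n(T)$. After enlarging $C$, we obtain
\[
\E|p-p'|+\Prob(a\ne a')+R(\mu')\le\eta:=C\epsilon_n(T),
\]
which is the first claim.

Let $V(\pi',\eta)$ be defined like $V(\eta)$, with state marginal $\pi'$. It is jointly concave because $R$ is convex. Let $\hat\pi_T$ be the empirical distribution of states. If $u$ is $L$-Lipschitz, the coupling gives
\[
\int u\,d\mu_T\le\int u\,d\mu'+L\eta\le V(\hat\pi_T,\eta)+L\eta .
\]
Since $\E\hat\pi_T=\pi$, Jensen's inequality gives the second claim.
\end{proof}

Parts (b) and (c) are proved in Appendix \ref{app:pac}. The idea for (b) is that the random head start turns the tracker's time average into its performance in a given period. The idea for (c) is that strict best replies build up large balances, after which every period is a shortcut period.

The payoff bound extends to discounting. With discount factor $\delta$, the sender's normalized payoff is
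\begin{equation}\label{abel}
\sum_{T\ge1}(1-\delta)^2\,T\,\delta^{T-1}\,U_T ,
\end{equation}
and these weights sum to one. By concavity of $V(\cdot)$ and $\rho$, the payoff bound in Proposition \ref{main}(a) holds for \eqref{abel}, with $1/(1-\delta)$ in place of $T$.

\subsection{Equilibrium (Proposition \ref{eq})}

We use the following criterion. An outcome $\mu$ is rational if and only if
\begin{equation}\label{test}
\int\one[a'=a]\,\phi(p)\,\big(v(\theta,p,b)-v(\theta,p,a)\big)\,d\mu(\theta,p,a')\le0
\end{equation}
for all actions $a,b$ and all Lipschitz $\phi$ with values in $[0,1]$. Indeed, the left side never exceeds $R(\mu)$, and such functions $\phi$ approximate indicators of Borel sets in $L^1$.

\begin{proof}[Proof of Proposition \ref{eq}]
(a) Against a committed sender, the classifier of period $t$ is independent of $(\theta_t,p_t)$. Since $\tau^*$ is PAC, the receiver's expected payoff converges to $\E\max_a\bar v(p,a)$, which no algorithm can exceed. For the same reason,
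\[
\Ulow(\sigma)\le\liminf_TU_T\le\limsup_TU_T\le\Ubar(\sigma)\le V^R
\]
for every $\sigma$. This proves (a).

(b) Take any horizons $T\to\infty$, and any history-dependent sender for each horizon. The expected outcomes $\E\mu_T$ have state marginal $\pi$. Let $\mu$ be a weak limit point. By \eqref{balance}, the second line of \eqref{ledger} and continuity of $v$, it satisfies \eqref{test}. So $\mu$ is rational and $\int u\,d\mu\le V$. As $u$ is continuous, $\limsup_T\sup U_T\le V$. Regularity gives $V=V^R$, and for each $\eta>0$ it gives a $\sigma$ with $\Ulow(\sigma)>V-\eta/2$. Part (a) now yields the claims for long horizons. The discounted claim follows from \eqref{abel} and the same formula for the receiver.
\end{proof}

\subsection{Discussion}

Proposition \ref{main}(c) still assumes strict replies. Proposition \ref{eq}(a) gives an exact equilibrium only if ties at $\sigma^R$ do not affect the sender. One would like to drop both conditions, but this is impossible.

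\begin{proposition}\label{ties}
\begin{enumerate}
\item[(a)] There are two regular games with $1$-Lipschitz payoffs such that, for every detail-free PAC algorithm, a committed sender has no best response in at least one of them.
\item[(b)] There is a game with one message, three states and three actions that has the following property. If an algorithm guarantees $D(\mu_T)\to0$ uniformly over all sequences of states and random draws, then for every $c>0$ and all large $t$, it plays a suboptimal action after period $t$ with probability at least $e^{-ct}$.
\end{enumerate}
\end{proposition}

\begin{proof} See Appendix \ref{app:rest}. \end{proof}

Part (a) holds because the algorithm cannot know which way the sender wants a tie to be broken. In part (b), an algorithm that resists manipulation must react to a short run of misleading data, and with ties such a run is not exponentially unlikely at any fixed rate.

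\section{Review of Examples}

Each game in Section \ref{sec:ex} is regular and satisfies $V(\eta)\le V+O(\eta)$. Proposition \ref{main} therefore bounds the sender's gain over $V^R$ by a multiple of $\epsilon_n(T)$, and Proposition \ref{eq}(b) applies.

\subsection{Insurance}

Let $\bar\theta=\E\theta$, and suppose that the contracts near $(x_0,\bar\theta x_0)$ are available. The insurer can always reject, so regret at most $\eta$ implies $\E v\ge-\eta$. The principal's expected wealth is $I-\bar\theta x_0-\E v$. By Jensen's inequality, $V(\eta)\le f(I-\bar\theta x_0+\eta)$. If all types propose full insurance at a premium slightly above $\bar\theta x_0$, the insurer strictly prefers to accept. So the game is regular, with $V=f(I-\bar\theta x_0)$. Manipulation gains the principal at most $O(\sqrt{\log T/T})$.

\subsection{Labor Market Signaling}

Each wage $a$ is uniquely optimal, by some margin $g>0$, under the belief $\beta^a$ whose mean is $a$. Moving any belief toward $\beta^a$ shows that Lemma \ref{reg} applies.

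For the rate we use a perturbation of the kind in \cite{LC}. Take an outcome with regret at most $\eta$. At each $(p,a)$, add states distributed as $\beta^a$, in proportion to the conditional regret there divided by $g$. This adds mass at most $\eta/g$ and makes every action optimal. Divide the resulting measure by $1+\eta/(g\min_\theta\pi(\theta))$. Then restore the marginal $\pi$ by adding mass on which the action is optimal for the true state. The result is a rational outcome whose payoff is lower by at most $O(\eta)$. The worker therefore gains at most $O(T^{-1/2})$.

\subsection{Monopoly Market}

Regret at most $\eta$ again implies $\E v\ge-\eta$. Expected total surplus is at most $\pi(0)(v_0-c_0)$, so $V(\eta)\le\pi(0)(v_0-c_0)+\eta$. A price slightly below $v_0$ for low quality and a price above $v_1$ for high quality induce strict replies, and approach the profit $\pi(0)(v_0-c_0)$. So the game is regular. No pricing policy, however rich or adaptive, gains more than $O(T^{-1/2})$ over the rational benchmark.

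\section{Conclusion}

An algorithm that combines single thresholds can emulate rationality without knowing the game, and at a speed that the sender cannot influence. The optimal order of this speed depends only on the dimension of the message space. It is the order of the optimal matching problem. It is the same whether or not the algorithm knows the receiver's payoff function and observes past states.

We have not optimized the size of the ensembles or the constants, and our constants grow exponentially in $k$. We have also not determined the worst-case gain of a \emph{committed} sender when $n=2$. Our results place it between the orders $T^{-1/2}$ and $\sqrt{\log T/T}$.

\appendix

\section{Proofs for the Construction}\label{app:alg}

\begin{proof}[Proof of Lemma \ref{fourier}]
Grouping the $\xi$ by their maximum norm gives
\[
K_t\le C\Big(1+\sum_{j\ge1}j^{n-3}e^{-h_t^2j^2}\Big).
\]
This is at most $C$ if $n=1$, at most $C\log(et)$ if $n=2$, and at most $Ch_t^{2-n}=Ct^{1-2/n}$ if $n\ge3$. Summing gives the bound on $\sum_tK_t$. The sum $\sum_{t\le T}h_t$ is at most $\log(eT)$ if $n=1$, and at most $2T^{1-1/n}$ otherwise.

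In the rest of this proof, $\pi$ is the number $3.14\ldots$. Extend $f$ to $[0,\pi]^n$ with the same two bounds, using McShane's formula and truncation. Then reflect it in each coordinate to obtain a $2\pi$-periodic function. Let $\hat f(\xi)$ be its Fourier coefficients. Since $|f|\le B$ and $\|\nabla f\|\le B$ almost everywhere, Parseval's identity gives $\sum_\xi(1+\|\xi\|^2)|\hat f(\xi)|^2\le2B^2$. Let $f^\sharp_\xi$ be the complex conjugate of $(1+\|\xi\|^2)^{1/2}\hat f(\xi)$. Then $\|f^\sharp\|\le2B$, and
\[
\langle f^\sharp,\kappa_t(p)\rangle=\sum_\xi\hat f(\xi)e^{-h_t^2\|\xi\|^2/2}e^{i\xi\cdot p}=\E f(p+h_tN),
\]
where $N$ is a standard Gaussian vector. This differs from $f(p)$ by at most $Bh_t\E|N|\le\sqrt nBh_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{track}]
\emph{Step 1: The size of $S_t$.} Let $\omega$ be the value of the game $M_{p_t}$. Compare $q_t(\cdot\mid p_t)$ with a minimax strategy. Since $0\le\|q\|^2\le1$, we get
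\[
\sum_aq_t(a\mid p_t)M_{p_t}(s_t,a)\le\omega+1 .
\]
Optimality of $\beta_t$ gives $\sum_s\beta_t(s)M_{p_t}(s,b_t)\ge\omega$. Hence $\langle S_{t-1},G_t\rangle\le1$. Also $\|G_t\|^2\le4(1+(k+2)K_t)$. Expanding the square and using Lemma \ref{fourier}, we find that for all $t\le T$,
\begin{equation}\label{Sbound}
\|S_t\|^2\le\sum_{i\le T}\big(2+\|G_i\|^2\big)\le C\rho(T)^2 .
\end{equation}

\emph{Step 2: Rounding errors.} Let $d_t=|z_t-z_{s_t}|\le1$, and fix $x\in(0,1]$. In case (i), divide $[0,1]^n$ into $\lceil L/x\rceil^n$ cubes of side at most $x/L$. Two observations with the same state and with messages in the same cube are within $x$ of each other. So at most $m\lceil L/x\rceil^n$ steps have $d_t>x$, and
\[
\sum_{t\le T}d_t\le\int_0^1\min\big\{T,\,m(2L/x)^n\big\}\,dx\le C\rho(T).
\]
In case (ii), dividing $Z$ itself into cubes gives $\sum_{t\le T}d_t\le CT^{1-1/(n+k)}$ in the same way.

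Let $d'_t=\sum_s\beta_t(s)|p_t-p_s|$. The first coordinate of $G_t$ is $|p_t-p_{s_t}|-d'_t$. Therefore
\[
\sum_{t\le T}d'_t\le\sum_{t\le T}d_t+\|S_T\| .
\]

\emph{Step 3: Representing $f$.} We find a vector $W$ with $\|W\|\le C$ such that
\begin{equation}\label{repr}
|\langle W,\Phi_t(p,s,a)\rangle-f(z_s,a)|\le Ch_t\qquad\text{for all }s<t\le T\text{ and all }p,a .
\end{equation}
The first coordinate of $W$ will be zero.

In case (i), fix an action $a$ and a value $c$ of $c_L$. By Lemma \ref{color}, the map $f_{a,c}:p_s\mapsto f(z_s,a)$ is well defined and $L$-Lipschitz on the messages of the observations $s\le T$ that have color $c$. Let the second component of $W$ be
\[
\sum_{a,c}e_a\otimes(Le_c)\otimes f_{a,c}^\sharp ,
\]
where $e_c$ lies in the block of $g_s$ that belongs to $\ell=L$. The summands are orthogonal, so $\|W\|\le2L^2\sqrt k\,(m+1)^k$. Lemma \ref{fourier} gives \eqref{repr}.

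In case (ii), let the second component be $e_a\otimes e_b\otimes\phi^\sharp$, where $e_b$ lies in the block that holds $w_s$.

\emph{Step 4: Conclusion.} In both cases $f$ is Lipschitz in $z$. Replacing $z_t$ by $z_{s_t}$ in $\alpha_t$ changes $\alpha_tf$ by at most $Cd_t$. Replacing $(p_t,w_s)$ by $z_s$ in $\nu_t$ changes $\nu_tf$ by at most $Cd'_t$. By \eqref{repr},
\[
\big|(\alpha_t-\nu_t)f-\langle W,G_t\rangle\big|\le C(d_t+d'_t+h_t).
\]
Since $J$ is an interval, $\sum_{t\in J}G_t$ is a difference of two of the vectors bounded in \eqref{Sbound}. Sum over $J$ and apply Step 2 and Lemma \ref{fourier}. For (ii), note that $\rho(T)\le CT^{1-1/(n+k)}$ because $k\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ens}]
Let $\mathcal V$ be the linear span of the indicators of closed half spaces, regarded as functions on the cube. It contains the constants.

First, if $f_1,\dots,f_k\in\mathcal V$, then $\arg\max_af_a$ is an ensemble. For a half space $H$, let $h_{ab}=\one_He_a+\one_{H^c}e_b$ be the vector of votes of a single-threshold classifier. The vector $h_{ab}-\frac1k\sum_ch_{cb}$ equals $\one_He_a$ minus the same function in every coordinate. So, up to such a common function, $(f_a)_a$ is a real linear combination of vote vectors. For each half space involved, add a large multiple of $\sum_{a,b}h_{ab}$, which gives every action $k$ votes everywhere. This makes all weights nonnegative and does not change the maximizers.

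Second, every continuous function is a uniform limit of elements of $\mathcal V$, as in \cite{Cy}. This is clear for the functions $\cos(\lambda\cdot p+c)$, and their span is dense by the Stone--Weierstrass theorem. The indicator of a point $x$ is also such a limit. With $\lambda_i=(1,i,\dots,i^{n-1})$, the function
\[
\chi_x(p)=\frac1N\sum_{i=1}^N\one[\lambda_i\cdot(p-x)=0]
\]
belongs to $\mathcal V$ and equals $1$ at $x$. Elsewhere it is at most $(n-1)/N$, since a nonzero polynomial in $i$ of degree less than $n$ has fewer than $n$ roots.

Now let $\eta=1/(4kt)$ and $Q_b=\sum_{a\le b}q(a\mid\cdot)$. Choose $\tilde Q_b\in\mathcal V$ uniformly within $\eta$ of $Q_b$. Taking the first suitable element of a fixed countable list makes this choice measurable. Choose $N$ so that $4k|F|(n-1)/N\le\eta$. Draw $\omega$ uniformly from $[0,1]$ and put
\[
f_a=\sum_{b<a}(\omega-\tilde Q_b)+4k\sum_{x\in F}\chi_x\,\one[y(x)=a].
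\]
At $p\in F$, the first sums differ across actions by at most $2k$, while the second sum gives $y(p)$ a lead of at least $4k-\eta$. So the maximizer is $y(p)$.

At $p\notin F$, the difference $f_{a+1}-f_a$ is within $2\eta$ of $\omega-Q_a(p)$. Except with probability $4k\eta=1/t$, the draw $\omega$ is more than $2\eta$ away from every $Q_a(p)$. The maximizer is then the action $a$ with $Q_{a-1}(p)<\omega<Q_a(p)$, where $Q_0=0$. That action has law $q(\cdot\mid p)$.
\end{proof}

\section{Proof of Proposition \ref{main}(b) and (c)}\label{app:pac}

Fix a committed $\sigma$, so that the $z_t$ are i.i.d. Let $\zeta$ be the law of the message, and write $Y(p)=Y^R(\sigma,p)$.

\subsection{Arbitrary strategies}

Run a single tracker on i.i.d.\ data, and let $x_i=\E\sum_{a\notin Y(p_i)}q_i(a\mid p_i)$. We first show that
\begin{equation}\label{cesaro}
\frac1T\sum_{i\le T}x_i\to0 .
\end{equation}
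Fix actions $a,b$ and a Lipschitz $\phi$ with values in $[0,1]$. The function $\one[a'=a]\phi(p)(w(b)-w(a))$ has nonpositive integral under every $\nu_i$. The rule $q_i$ is independent of $z_i$. Hence Lemma \ref{track}(ii) gives
\[
\limsup_T\frac1T\sum_{i\le T}\E\Big[q_i(a\mid p_i)\,\phi(p_i)\,\big(\bar v(p_i,b)-\bar v(p_i,a)\big)\Big]\le0 .
\]
Replacing $\phi$ by another function changes each term by at most their distance in $L^1(\zeta)$. So the inequality also holds for the indicator of $\{p:\bar v(p,b)-\bar v(p,a)>\eta\}$, for any $\eta>0$. The average probability of receiving such a message and playing $a$ therefore tends to zero. The set where $0<\bar v(p,b)-\bar v(p,a)\le\eta$ has $\zeta$-measure tending to zero with $\eta$. Summing over $a$ and $b$ proves \eqref{cesaro}.

Now let $t$ lie in epoch $j$. Conditional on $N_j$, the tracker of that epoch reads distinct observations, which are i.i.d. Therefore
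\[
\E\sum_{a\notin Y(p_t)}q_t^*(a\mid p_t)=2^{-j}\sum_{N=0}^{2^j-1}x_{N+t-2^j+1}\le2^{-j}\sum_{i<2^{j+1}}x_i ,
\]
which tends to zero by \eqref{cesaro}.

It remains to treat shortcuts. Almost surely, a message that repeats an earlier one is an atom of $\zeta$. For each atom $p$, the law of large numbers shows that $y_t(p)\in Y(p)$ with probability tending to one. The probability of a wrong shortcut in period $t$ is at most
\[
\sum_{p\text{ an atom}}\zeta(p)\,\Prob\big(y_t(p)\text{ is defined and is not in }Y(p)\big).
\]
This tends to zero by dominated convergence. The ensemble adds an error of at most $1/t$. This proves (b).

\subsection{Finite support and strict replies}

Let $y(p)$ be the unique rational reply. Choose $g>0$ such that $\zeta(p)(\bar v(p,y(p))-\bar v(p,b))\ge g$ for all $p$ in the support and all $b\ne y(p)$. Let $n_t(p,a)=\sum_{s\le t}r_s(a\mid p)$, so that $\sum_an_t(p,a)=t$.

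Apply \eqref{ledger} with a Lipschitz $\phi$ that equals $1$ at $p$ and $0$ at the other messages of the support. It shows that $B_t(p,a,b)$ differs from
\[
\sum_{s\le t}\one[p_s=p]\,r_s(a\mid p)\,\big(w_s(a)-w_s(b)\big)
\]
by at most $Ct^{1-1/(n+k)}$. The conditional mean of the $s$th term is $r_s(a\mid p)\zeta(p)(\bar v(p,a)-\bar v(p,b))$. By the Azuma--Hoeffding inequality, there is an event $\mathcal E_t$ of probability at least $1-Ce^{-ct}$ on which two things hold. First, $y_{t+1}$ is defined and equal to $y$ on the whole support. Second,
\[
\big|B_t(p,a,b)-n_t(p,a)\,\zeta(p)\big(\bar v(p,a)-\bar v(p,b)\big)\big|\le\frac{gt}{4k}\qquad\text{for all $p$ in the support and all }a,b .
\]

Suppose $\mathcal E_t$ holds. For $a\ne y(p)$, \eqref{balance} gives $0\le B_t(p,a,y(p))\le-g\,n_t(p,a)+gt/(4k)$, so $n_t(p,a)\le t/(4k)$. Hence $n_t(p,y(p))\ge3t/4$, and $B_t(p,y(p),b)\ge gt/2$ for all $b\ne y(p)$. This is at least $1$ when $t$ is large.

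For large $T$, suppose that $\mathcal E_t$ holds for all $t\ge T/2-1$. This has probability at least $1-Ce^{-cT/2}$. By induction within each epoch, every period of every epoch that starts after $T/2$ is then a shortcut period with action $y(p_t)$. Every $t\ge T$ lies in such an epoch. Enlarging $C$ covers small $T$. \qed

\section{Proof of Proposition \ref{lower}}\label{app:lower}

In this game, switching from $a$ to $-a$ gains the receiver $-a\theta$. So for every Borel $\lambda:\cP\times A\to[0,1]$ and every outcome $\mu$,
\[
\int\lambda(p,a)(-a\theta)\,d\mu\le R(\mu).
\]
We use sender payoffs of the form $u=\frac12+\frac12\lambda(p,a)(-a\theta)$. For these, $V(\eta)\le\frac12+\frac\eta2$. Pooling on one message yields $\frac12$ whatever the reply. Hence $V=\frac12$ and the game is regular.

\subsection{Parts (a) and (b)}

We use the following published result. Let $X=(X_t^{1},X_t^{-1})_{t\le T}$ consist of $2T$ independent uniform points of $[0,1]^n$, and let
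\[
\mathsf W(X)=\max_{f\ 1\text{-Lipschitz}}\ \frac1T\sum_{t\le T}\big(f(X_t^{1})-f(X_t^{-1})\big).
\]
By duality, this is the average cost of an optimal matching of the two samples. Then $\E\mathsf W\ge c_n\epsilon_n(T)$ for some $c_n>0$. For $n=2$ this is the theorem of \cite{AKT}, and the other dimensions are classical; see \cite[Section 1]{BL}.

Given $X$, take a maximizer $f$ with $f(0)=0$, so that $|f|\le1$. Let $\lambda=(1-af(p))/2$, which gives
\[
u=\tfrac12+\tfrac14\theta\big(f(p)-a\big).
\]
Let the sender choose $p_t=X_t^{\theta_t}$. For fixed $X$, her expected gain is
\[
U_T-\tfrac12=\tfrac18\mathsf W(X)-\frac1{4T}\sum_{t\le T}\E[\theta_ta_t\mid X].
\]
When we average over $X$, the messages are i.i.d.\ uniform and independent of the states. The algorithm does not depend on $u$, so $\E[\theta_ta_t]=0$. The average gain is thus $\E\mathsf W/8$. Some realization of $X$ achieves at least this, which proves (b).

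This payoff $u$ is $\frac14$-Lipschitz, and changing the action changes it by at most $\frac12$. The definition of $D$ therefore gives $\int u\,d\mu-\frac12\le\frac12D(\mu)$ for every outcome $\mu$. Apply this to $\mu_T$, take the expectation given $X$, and average over $X$. We get $\E D(\mu_T)\ge\E\mathsf W/4$ under uniform, uninformative messages. This proves (a).

\subsection{Part (c)}

We use Assouad's method. Fix an integer $1\le N\le T$, and put $h=N^{-1/n}/6$ and $\gamma=\frac14\sqrt{N/T}$. Choose $2N$ grid points $x_{i,s}$, for $i\le N$ and $s=\pm1$, at mutual distances at least $2h$. For $\xi\in\{-1,1\}^N$, let $f$ be a $1$-Lipschitz function with $|f|\le1$ and $f(x_{i,s})=hs\xi_i$. Put $\lambda=\frac12\max\{-af(p),0\}$.

The sender commits to the following strategy. In state $\theta$ she draws $i$ uniformly and sends $x_{i,s}$ with probability $(1+\gamma s\xi_i\theta)/2$. Then $(i,s)$ is uniform, and $\E[\theta\mid i,s]=\gamma s\xi_i$. Her expected gain over $\frac12$ in period $t$ is
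\[
\frac{h\gamma}4\,\Prob(a_t=-s\xi_i).
\]
Consider two vectors $\xi$ that differ only in coordinate $i$. The relative entropy between the corresponding laws of past states and messages is at most
\[
\frac TN\,\gamma\log\frac{1+\gamma}{1-\gamma}\le\frac{3T\gamma^2}N=\frac3{16}.
\]
By Pinsker's inequality, their total variation distance is less than $\frac13$. So for uniformly distributed $\xi$ we have $\Prob(a_t=-s\xi_i)\ge\frac13$. Some $\xi$ therefore gives
\[
U_T-\tfrac12\ge\frac{h\gamma}{12}=\frac1{288}N^{-1/n}\sqrt{N/T}.
\]
Take $N=1$ if $n\le2$, and $N=T$ otherwise. \qed

\section{Remaining Proofs}\label{app:rest}

\begin{proof}[Proof of Lemma \ref{reg}]
Take outcomes that nearly attain $V(\eta)$ as $\eta\to0$. Any weak limit point has state marginal $\pi$ and satisfies \eqref{test}. This proves the first claim.

A rational outcome with marginal $\pi$ induces a distribution over triples $(p,\beta,a)$, where $\beta$ is the posterior given $(p,a)$. The action $a$ is optimal at $(p,\beta)$, and the mean of $\beta$ is $\pi$. By Carath\'eodory's theorem, a finite mixture of such triples has the same mean belief and the same payoff for the sender.

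Fix $\eta>0$ and multiply the weights by $1-\eta$. Perturb each triple so that its action is uniquely optimal and the messages are distinct. This is possible by hypothesis, because strict optimality is an open condition and $\cP$ has no isolated points. If the perturbation is small, the total weight on each state $\theta$ remains below $\pi(\theta)$. Send the remaining mass $\eta$ to one further message. This defines a strategy $\sigma$ for which $\Ulow(\sigma)$ is within $2\eta$ of the original payoff, or above it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ties}]
(a) Let there be one state, with $\cP=[0,1]$, $v(p,1)=1-p$ and $v(p,2)=p$. In the first game, $u(p,1)=p$ and $u(p,2)=0$. In the second, $u(p,1)=0$ and $u(p,2)=1-p$. Both games are regular with value $\frac12$. Against a PAC algorithm the sender can approach this value. Since her payoff is at most $\Ubar(\sigma)$, the only strategy that could attain it is the point mass at $p=\frac12$. Against that strategy the algorithm behaves identically in the two games, and the sender's two payoffs sum to $\frac12$ in every period. In one of the games her long-run payoff is therefore at most $\frac14$, and the supremum is not attained.

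(b) Let the receiver's payoff vectors in the three states be $(1,0,0)$, $(0,1,0)$ and $(0,\frac12,1)$, and let $\pi=(\frac37,\frac27,\frac27)$. Actions $1$ and $2$ are optimal, and action $3$ is not. With one message we have $R\le2D$, so $R(\mu_T)\to0$ uniformly.

Fix $\eta\in(0,\frac17)$. Consider the law $\mathbf Q$ under which the first $t$ states are i.i.d.\ from $(\frac37+\eta,\frac27-\eta,\frac27)$ and the next $N=\lceil8\eta t\rceil$ states all equal the third state. In the first phase, action $1$ beats action $2$ by $2\eta$ in expectation, and it beats action $3$ by more. Since $R(\mu_t)\to0$, actions $2$ and $3$ are played $o(t)$ times in expectation during that phase.

Let $n_a$ be the expected number of times that $a$ is played in the second phase. We use $R(\mu_{t+N})\to0$ twice. Replacing action $2$ by action $3$ gives $n_2=o(t)$. Replacing action $1$ by action $2$ gives $n_1/2-2\eta t\le o(t)$. Hence $n_3\ge N/2-o(t)$. For large $t$, the event $\mathcal E$ that action $3$ is played in the second phase thus has $\mathbf Q(\mathcal E)\ge\frac13$.

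The relative entropy of $\mathbf Q$ with respect to the true law $\Prob$ is at most $C\eta^2t+N\log\frac72$. For large $t$ this is at most $C'\eta t$, with $C'$ an absolute constant. The data processing inequality gives
\[
\mathbf Q(\mathcal E)\log\frac1{\Prob(\mathcal E)}\le C'\eta t+\log2 .
\]
So $\Prob(\mathcal E)\ge\frac18e^{-3C'\eta t}$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\end{document}
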